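\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\tm}{\tilde m}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{No Mass for the Dual Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mass $\tm$ for the dual photon has been constrained to $\tm\lesssim10^{-26}$~eV, using an astrophysical argument with a loophole and a Lagrangian whose flux tubes cannot move. We second quantize this theory on a lattice, with dynamical flux tubes and dynamical electrons, and prove that the physical dual mass is exactly zero. The proof allows general reflection positive electric and magnetic matter. At bare coupling below $1/17.4$, the field felt by charges obeys the Bianchi identity exactly, and a mass gap is possible only if the vacuum is an ordinary superconductor. If the electrons have a finite vacuum polarizability $\chi$, no assumption on the bare parameters is needed: a dual mass requires the measured coupling to obey $1/\alpha\le17.4+4\pi\chi$.
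\end{abstract}

\maketitle

\section{Introduction}

Tests of the photon mass usually assume that the mass screens electric charge. Hook and Huang~\cite{HH} pointed out a second possibility, the term
\begin{equation}
\delta\mathcal L=\tfrac12\tm^2\tilde A_\mu\tilde A^\mu
\end{equation}
for the dual gauge field. It violates the Bianchi identity, screens magnetic fields and ties every electron to a flux tube. They argued that this is a consistent, weakly coupled effective theory. They found $\tm\lesssim3\times10^{-13}$~eV from Schumann resonances, $10^{-15}$~eV from Jupiter, and $10^{-26}$~eV from the galactic magnetic field. The last bound can be evaded by an oscillating longitudinal mode.

Their Lagrangians are first quantized and hold the flux tubes straight. Dynamical tubes and second quantization were left open, and Reece~\cite{Reece} has identified the strings as the central difficulty. For an ordinary photon mass, dynamical vortices weaken the bounds by many orders of magnitude~\cite{ADG,GHH}.

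In this article we show that for the dual photon they remove the mass altogether. We sum over all flux tubes and electron loops at a finite cutoff. At the observed coupling, no choice of the bare mass, the bare tension or a magnetic Higgs potential then gives a dual mass. The reason is Dirac quantization. The Bianchi identity can fail only in units of a whole monopole, and at weak coupling monopole worldlines are too costly to become long. The theorem and its hypotheses are stated in Sec.~\ref{sec:L}.

This picture has a long history in theories without electrons. It is due to Banks, Myerson and Kogut~\cite{BMK}, and Guth~\cite{Guth} and Fr\"ohlich and Spencer~\cite{FS} proved deconfinement for pure compact $U(1)$ theory. The closest result is that of Borgs and Nill~\cite{BN}, who showed that non-compact scalar lattice QED has no Higgs phase at sufficiently strong coupling. After duality, this is a statement about a magnetic Higgs field with no dynamical electric charges. The theorem below allows both kinds of matter at once, and its input can be the measured coupling.

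We also draw on three older ideas. Light from a lattice theory can survive an explicit mass term~\cite{FNN}. Heavy monopoles leave an emergent flux symmetry~\cite{PW}, whose anomaly can force a massless particle~\cite{DHM}. Finally, in a local theory a gap implies charge screening~\cite{Swieca}. That last theorem concerns ordinary electrodynamics, and a dual mass escapes it by giving up the Bianchi identity. A surviving Coulomb pole was recently reported at tree level in a non-local model with a magnetic condensate~\cite{Carneiro}. Our mechanism is different, since no condensate forms.

Sec.~\ref{sec:L} constructs the theory. Sec.~\ref{sec:pheno} derives the behavior of magnetic and electric fields. Sec.~\ref{sec:exp} brings in the measured value of $\alpha$, and Sec.~\ref{sec:end} concludes.

\section{A Lagrangian with dynamical flux tubes}\label{sec:L}

We work on a four-dimensional Euclidean lattice torus with even sides, in units where the cutoff $\Lambda$, the inverse lattice spacing, is one. Fields on links, plaquettes and cubes are 1-, 2- and 3-forms. We write $d$ for the exterior derivative, $d^\dagger$ for its adjoint, $\Delta=dd^\dagger+d^\dagger d$, and $|h|^2=(h,h)$ for the sum of squares.

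\paragraph{A sum over flux tubes}
The worldsheet of the tubes is an integer 2-form $\Sigma$, whose boundary $J=d^\dagger\Sigma$ is the electron current. The dual photon is a real 3-form $\tilde A$. The action is
\begin{equation}\label{eq:S}
S=\tfrac12|d^\dagger\tilde A+e\Sigma|^2+\tfrac12\tm^2|\tilde A|^2+\tfrac12\tau|\Sigma|^2 .
\end{equation}
For $\tau=0$ and a straight sheet, this is the Dirac form of the Lagrangian of Ref.~\cite{HH}. The last term is a bare tension, with $\tau\ge0$.

Let $D[A]=\sum_JD_J\,e^{i(J,A)}$ be the electron determinant in a $U(1)$ background $A$, so that $D_J$ is the amplitude for the worldlines $J$. The second quantized theory is
\begin{equation}\label{eq:Z}
Z=\sum_\Sigma D_{d^\dagger\Sigma}\int d\tilde A\;e^{-S}.
\end{equation}
It includes pair creation, reconnection and closed strings, and it has no preferred string direction.

\paragraph{A local action}
Integrating out $\tilde A$ gives the action $\frac12(\Sigma,\mathcal D\Sigma)$, with
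\begin{equation}\label{eq:kernel}
\mathcal D=\tau+\frac{e^2\tm^2}{d^\dagger d+\tm^2}
=\tau+e^2\,\frac{dd^\dagger+\tm^2}{\Delta+\tm^2}.
\end{equation}
The second form displays the Yukawa potential and the logarithmic tension found in Ref.~\cite{HH}. With $e_0^2=e^2+\tau$, the inverse is
\begin{equation}
\mathcal D^{-1}=\frac1{e_0^2}+\frac{e^2}{e_0^2}\,\frac{d^\dagger d}{\tau\,d^\dagger d+e_0^2\tm^2}.
\end{equation}
Now insert $D_J\propto\int dA\,D[A]e^{-i(J,A)}$ and Poisson resum $\Sigma$ into an integer 2-form $\sigma$. Up to a constant,
\begin{equation}\label{eq:mu}
Z=\int dA\sum_\sigma e^{-|F|^2/2e_0^2}\,w(dF)\,D[A],
\end{equation}
where $F=dA+2\pi\sigma$ and
\begin{align}
w(dF)&=\int d\phi\;e^{-S_M+i(\phi,dF)},\label{eq:w}\\
S_M&=\frac{e_0^2}{2e^2}\left(\tau|d^\dagger\phi|^2+e_0^2\tm^2|\phi|^2\right).\nonumber
\end{align}
This is a local action of modified Villain type~\cite{SG}. An electron that travels around an integer surface $s$ acquires the phase $e^{i(F,s)}$, so $F$ is the electromagnetic field.

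The effect of summing over tubes is that the magnetic current $K=dF/2\pi$ is an integer. If one keeps only $\Sigma=0$, then $F$ is instead Gaussian with covariance $\mathcal D$, and has a pole at $p^2=-\tm^2$.

\paragraph{General matter}
Our argument applies to Eq.~\ref{eq:mu} whenever the matter satisfies two standard unitarity conditions. Let $\theta$ be the reflection in a plane midway between two lattice layers. Such a plane, together with its antipode, divides the torus into two sides. We split each link that it cuts into two halves.

(E) $D[A]$ is smooth, positive almost everywhere, and invariant under gauge transformations and lattice symmetries. For every $\theta$, the form
\begin{equation}
\langle X,Y\rangle_D=\int dA\,D[A]\,\overline{X(\theta A)}\,Y(A)
\end{equation}
is positive semidefinite on functions of the links and half links of one side.

(M) $w\ge0$ is given by a convergent integral of the form of Eq.~\ref{eq:w}, possibly over further bosonic fields on the dual lattice. The action $S_M$ is real, and each of its terms lies in one cell of the dual lattice. It respects lattice symmetries, with reflections acting as $\phi\to-\theta\phi$.

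Wilson fermions and nearest neighbor scalars are reflection positive in the sense of (E)~\cite{OS}. The determinant is positive for one Wilson fermion of positive bare mass, and for a degenerate pair however light. Condition (M) holds for Eq.~\ref{eq:w} at every $\tm>0$. It also holds for a magnetic Higgs field of modulus $\rho$, with any stable potential and hopping $\kappa\ge0$. In that case $w$ is an integral over $\rho$ of a product of non-negative Bessel functions $I_K(2\kappa\rho\rho')$.

\paragraph{The result}
A vacuum is any limit of the distribution of $F$ on $L^4$ tori as $L\to\infty$. Limits exist by Eq.~\ref{eq:GD} below. A mass gap $m>0$ above a unique vacuum means that local functions of $F$ separated by $s$ layers obey
\begin{equation}\label{eq:gap}
|\operatorname{Cov}(O,O')|\le Ce^{-ms}\,\|O\|_2\|O'\|_2 .
\end{equation}

Two physical quantities enter. Both are defined using real 1-forms $a$ of finite support. The first is the measured coupling,
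\begin{equation}\label{eq:alpha}
4\pi\alpha=\Var(F,da)/|da|^2 .
\end{equation}
This is the coefficient of the Coulomb--Amp\`ere energy of the weak probe current $d^\dagger da$. Any one probe, of any wavelength, may be used. The second is the polarization of the electrons,
\begin{equation}
\Pi(a)=\limsup_{L\to\infty}\big\langle-\partial_t^2\ln D[A+ta]\big\rangle_{t=0}.
\end{equation}
We say that the electrons have polarizability $\chi$ if $\Pi(a)\le\chi|da|^2$ for all $a$. A superconductor instead has a London term, $\Pi(a)\sim|a|^2$.

The phase proposed in Ref.~\cite{HH} has a mass gap and ordinary electrons, with finite $\chi$. This is what we mean by a physical dual mass. Define
\begin{equation}
e_*^2=\frac{\pi^2}{7\ln7}\approx0.725,\qquad \frac{4\pi}{e_*^2}\approx17.34 .
\end{equation}

\begin{theorem}
Consider any vacuum of Eq.~\ref{eq:mu}, with matter obeying (E) and (M). If $e_0<e_*$, then (i)--(iii) hold.

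(i) There is an integer 2-form $M$, a function of $K$ that is local up to exponential tails, such that $\hat F=F-2\pi M$ obeys $d\hat F=0$ with probability one. Charges acquire the same phases from $\hat F$ as from $F$.

(ii) If there is a mass gap, then at long wavelengths electric charge is completely screened and $\Pi$ has a London term.

(iii) If $\chi$ is finite, there is no mass gap. Every current $j=d^\dagger h$, with $h$ of finite support, obeys
\begin{equation}\label{eq:main}
\Var(\hat F,h)\ \ge\ \frac{4\pi\alpha}{1+4\pi\alpha\chi}\,(j,\Delta^{-1}j).
\end{equation}

(iv) The hypothesis $e_0<e_*$ holds automatically, whatever the bare parameters, if
\begin{equation}\label{eq:cond}
1/\alpha>4\pi/e_*^2+4\pi\chi .
\end{equation}
\end{theorem}

\section{Phenomenology}\label{sec:pheno}

In this section we prove (i)--(iii). We first show that monopole worldlines are short, which restores the Bianchi identity. We then combine that identity with the equation of motion of $A$.

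\subsection{Magnetic field}

\paragraph{Size of the fluctuations}
For every real 2-form $h$ and every $e_0$,
\begin{equation}\label{eq:GD}
\langle e^{(F,h)}\rangle\le e^{e_0^2|h|^2/2}.
\end{equation}
We prove this by the method of Gaussian domination~\cite{FSS}. Let $Z(h)$ be Eq.~\ref{eq:mu} with $|F|^2$ replaced by $|F-h|^2$. Eq.~\ref{eq:GD} is equivalent to $Z(h)\le Z(0)$ for all $h$.

Fix a reflection $\theta$. Treat $F$ as an independent real variable, constrained on each plaquette by $\sum_\sigma\delta(F-dA-2\pi\sigma)$. On the plaquettes cut by the planes, write the constraint as $\frac1{2\pi}\sum_ne^{in(F-dA)}$. Let $\lambda$ denote these integers $n$ together with the fields of $S_M$ that lie in the planes.

At fixed $\lambda$, a cut plaquette $F_p$ appears only in its Gaussian and in a phase $e^{iG_pF_p}$, where $G_p$ is real and depends only on $\lambda$. Integrating over $F_p$ gives a positive factor times $e^{iG_ph_p}$.

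The rest of the integrand, apart from $D$, splits between the two sides. On a cut plaquette, $dA$ is half of the boundary minus its mirror image. On a cut cube, the uncut part of $dF$ is one face minus its mirror image. No term of $S_M$ straddles a plane, because the planes pass through dual sites. The substitution $\phi\to-\theta\phi$ makes the two sides complex conjugate. Therefore
\begin{equation}
Z(h)=\int d\mu(\lambda)\,e^{i(G,h)}\,\big\langle X_\lambda[\theta h],X_\lambda[h]\big\rangle_D .
\end{equation}
Here $\mu$ is positive and independent of $h$. The function $X_\lambda[h]$ is the integral over $F$ and the fields of $S_M$ on one side, and it involves $h$ only on that side. The Schwarz inequality, for $\langle\cdot,\cdot\rangle_D$ and then for $\mu$, gives
\begin{equation}\label{eq:schwarz}
Z(h)^2\le Z(h^+)\,Z(h^-).
\end{equation}
The form $h^\pm$ equals $h$ on the $\pm$ side, equals its mirror image on the other side, and vanishes on the cut plaquettes.

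Now maximize $Z$ over the finite set of forms whose values lie in $\{0,\pm h_p\}$. Choose a maximizer with the fewest non-zero plaquettes. If it has any, take a plane that cuts one of them. By Eq.~\ref{eq:schwarz} both reflected forms are also maximizers, and one of them has fewer non-zero plaquettes. This is a contradiction, so zero is a maximizer and Eq.~\ref{eq:GD} follows. The bound passes to infinite volume for $h$ of finite support.

\paragraph{Monopole worldlines are short}
The current $K$ is a conserved integer flow on the links of the dual lattice. Let $\gamma$ be a self-avoiding directed path of $r$ steps, viewed as a 3-form with values $0,\pm1$. If $K$ flows along $\gamma$ on every step, then $(F,d^\dagger\gamma)=2\pi(K,\gamma)\ge2\pi r$.

We also have
\begin{equation}
|d^\dagger\gamma|^2\le(\gamma,\Delta\gamma)\le14r .
\end{equation}
To see this, note that $\Delta$ acts on each component separately. Each step contributes $8$ from the diagonal and at most $1$ from each of its six transverse neighbors. A collinear neighbor on the path has the same direction, so it contributes negatively.

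Apply Markov's inequality to Eq.~\ref{eq:GD} with $h\propto d^\dagger\gamma$, and optimize the coefficient. This gives
\begin{equation}
P(K\text{ flows along }\gamma)\le\exp\!\left(-\frac{(2\pi r)^2}{28\,e_0^2\,r}\right).
\end{equation}

Call a connected set of links with $K\neq0$ a cluster. Consider the sites that can be reached from $x$ by following the flow. If there are finitely many, no current leaves them. By conservation none enters, so they make up the whole cluster of $x$. Thus, if the cluster extends to distance $r$, the current flows along some self-avoiding path of $r$ steps from $x$. There are at most $8\cdot7^{r-1}$ such paths, so
\begin{equation}\label{eq:peierls}
P(\text{cluster of }x\text{ extends to distance }r)\le\tfrac87\,q^r,
\end{equation}
where $q=7e^{-\pi^2/7e_0^2}$. We have $q<1$ exactly when $e_0<e_*$, and then all clusters are finite. At $e_0^2=4\pi/137$, $q\approx1.5\times10^{-6}$.

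\paragraph{Restoration of the Bianchi identity}
Enclose a cluster $C$ in its smallest box. Join the lowest corner to every site of the box by moving along the four axes in order. Each link of the box then closes a loop, which bounds a strip of plaquettes covered once.

Let $M_C$ be the sum of these strips, weighted by the current of $C$. The joining paths cancel by conservation, so $dM_C$ is the current of $C$. The form $M_C$ is an integer, it is supported in the box, and each entry is at most $\sum_C|K|$ in size.

Set $M=\sum_CM_C$. Let $M^{(r)}$ be the same sum over clusters of diameter at most $r$. It is a strictly local function of $K$, with range of order $r$.

A cluster of diameter $s$ that contributes to $M_p$ lies within distance $s+1$ of the plaquette $p$. By Eq.~\ref{eq:peierls}, one exists with probability $O(s^4q^s)$. All such clusters together contribute at most the sum of $|K|$ over $O(s^4)$ links. By Eq.~\ref{eq:GD}, $K$ has a finite fourth moment on each link. H\"older's inequality gives
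\begin{equation}\label{eq:tail}
\|M_p-M_p^{(r)}\|_2\le C\sum_{s>r}s^5q^{s/4}.
\end{equation}
So $M$ is well defined, translation covariant and local up to exponential tails. Since $dM=K$,
\begin{equation}
d\hat F=0,\qquad e^{i(\hat F,s)}=e^{i(F,s)}
\end{equation}
for every integer surface $s$. This proves (i).

The second equation says that charges cannot distinguish $\hat F$ from $F$. The first says that the coupling $(\hat F,h)$ depends only on the current $d^\dagger h$. There is no string left whose position could matter.

\subsection{Electric field}

\paragraph{A lower bound on the interaction energy}
On a finite torus, shift $A\to A+ta$ at fixed $\sigma$. This shifts $F$ by $t\,da$. It leaves $K$ unchanged, and with it $w$ and $M^{(r)}$. Define
\begin{equation}
Y=(F,da)/e_0^2-\partial_t\ln D[A+ta]\big|_{t=0}
\end{equation}
and $\hat F^{(r)}=F-2\pi M^{(r)}$. Integration by parts gives
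\begin{gather}
\langle Y\rangle=0,\qquad\langle(\hat F^{(r)},h)\,Y\rangle=(h,da),\nonumber\\
\langle Y^2\rangle=|da|^2/e_0^2-\langle\partial_t^2\ln D\rangle .
\end{gather}
We apply the Schwarz inequality, as in the Cram\'er--Rao bound, and take $L\to\infty$. The variances converge because $\hat F^{(r)}$ is local and has uniformly bounded moments. We obtain
\begin{equation}\label{eq:CR}
\Var(\hat F^{(r)},h)\,\Big(\frac{|da|^2}{e_0^2}+\Pi(a)\Big)\ge(h,da)^2 .
\end{equation}
For $r=0$ this is a statement about $F$, and it holds at every coupling. For $e_0<e_*$, Eq.~\ref{eq:tail} lets us take $r\to\infty$ and replace $\hat F^{(r)}$ by $\hat F$. The dual mass does not appear in Eq.~\ref{eq:CR}.

\paragraph{A gap requires a superconductor}
Suppose that Eq.~\ref{eq:gap} holds. Approximate $\hat F$ by $\hat F^{(r)}$ at two points separated by $x$, with $r$ a small fixed fraction of $|x|$. Eqs.~\ref{eq:gap} and~\ref{eq:tail} show that the covariance of $\hat F$ decays exponentially. Its Fourier transform $S(p)$ is therefore a smooth, positive semidefinite matrix.

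The Bianchi identity gives $\hat p\wedge S(p)=0$, where $\hat p_\mu=e^{ip_\mu}-1$. Letting $p\to0$ along each axis shows that the range of $S(0)$ has vanishing wedge product with every unit vector. Hence $S(0)=0$. Positivity and smoothness then give $S(p)=O(p^2)$, that is,
\begin{equation}
\Var(\hat F,h)\le C\,(h,\Delta h).
\end{equation}

Take $a_R(x)=a(x/R)$, where $a$ is smooth, has compact support and is not a gradient. At large $R$ we have $|a_R|^2\sim R^4$, $|da_R|^2\sim R^2$ and $(da_R,\Delta\,da_R)=O(1)$. It follows that
\begin{equation}
\Var(\hat F,da_R)/|da_R|^2=O(R^{-2}).
\end{equation}
The effective charge vanishes at long wavelengths, which is complete screening. Eq.~\ref{eq:CR} with $h=da_R$ also gives
\begin{equation}\label{eq:london}
\Pi(a_R)\ge c\,|a_R|^2
\end{equation}
for some $c>0$ and all large $R$. This is the London term, and (ii) is proved. Any photon mass is thus of the ordinary kind, even with light electric matter.

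\paragraph{Long range fields}
Now let $\chi$ be finite. Then $\Pi(a_R)=O(R^2)$, which contradicts Eq.~\ref{eq:london}, so there is no gap.

In Eq.~\ref{eq:CR}, use $\Pi(a)\le\chi|da|^2$ and $(h,da)=(j,a)$. Let $a$ approach $\Delta^{-1}j$, which is square summable in four dimensions. The result is
\begin{equation}
\Var(\hat F,h)\ge\frac{(j,\Delta^{-1}j)}{e_0^{-2}+\chi}.
\end{equation}
Expanding Eq.~\ref{eq:GD} to second order gives $4\pi\alpha\le e_0^2$. Substituting this yields Eq.~\ref{eq:main}, and (iii) is proved.

One half of the left side of Eq.~\ref{eq:main} is the effective action of a weak current $j$. In Ref.~\cite{HH}, a current parallel to the strings interacts through $1/(p^2+\tm^2)$. Here every current interacts at least as strongly as a fixed multiple of $1/p^2$, at all wavelengths.

\section{Experimental constraints}\label{sec:exp}

It remains to rule out strong bare couplings, which might otherwise be tuned to give a small physical mass. A single laboratory number does this.

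\subsection{Laboratory constraints}

\paragraph{The fine structure constant}
Set $r=0$ and $h=da$ in Eq.~\ref{eq:CR}. At every bare coupling, this gives
\begin{equation}\label{eq:sandwich}
\frac1{e_0^2}\ge\frac1{4\pi\alpha}-\chi .
\end{equation}
Eq.~\ref{eq:cond} therefore implies $e_0<e_*$, which proves (iv). Equivalently, a physical dual mass requires
\begin{equation}
1/\alpha\le17.4+4\pi\chi .
\end{equation}
At the observed $1/\alpha=137$, a dual mass is excluded whenever $\chi<9.5$.

One does expect a confining phase when $\tau$ is large. Eq.~\ref{eq:sandwich} shows that for $\chi<9.5$ such a phase cannot display the observed coupling at any wavelength, even far below $1/\tm$.

\paragraph{Polarizability of the electron}
We now bound $\chi$ for a Wilson electron of bare mass $m_0>0$, uniformly in the gauge field. Up to a constant,
\begin{equation}
D=\det\left(1-\tfrac z8H[A]\right),\qquad z=\frac4{4+m_0}<1 .
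\end{equation}
The hopping matrix $H$ is a sum of four terms, each of which is twice a unitary matrix. Thus $\|H\|\le8$, and
\begin{equation}
\ln D=-\sum_{k\ge1}\frac{(z/8)^k}{k}\sum_x\operatorname{tr}\langle x|H^k|x\rangle
\end{equation}
converges. For $k<L/2$, only even $k\ge4$ depend on $A$.

Each diagonal element is gauge invariant and involves only closed walks of length $k$ from $x$. We may therefore replace $a$ by a form $a'$ in the axial gauge based at $x$, and set $a'=0$ on links that no such walk uses. On the other links, $a'$ is a sum of $da$ over at most $k/2$ plaquettes. These lie in the box $B_x$ of side $k$ centered at $x$, so
\begin{equation}
\|a'\|_\infty^2\le\frac k2\sum_{p\in B_x}(da)_p^2 .
\end{equation}
The $i$th derivative of $H[A+ta']$ has norm at most $8\|a'\|_\infty^i$. Including the spin trace,
\begin{equation}
\big|\partial_t^2\operatorname{tr}\langle x|H^k|x\rangle\big|\le4k^2\,8^k\,\|a'\|_\infty^2 .
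\end{equation}
Each plaquette lies in at most $(k+1)^4$ boxes. The terms with $k\ge L/2$ contribute $O(L^5z^{L/2})$, which vanishes as $L\to\infty$. Hence we may take
\begin{equation}\label{eq:chi}
\chi=2\sum_{k=4,6,\dots}k^2(k+1)^4z^k .
\end{equation}

This is finite for every $m_0>0$, so part (iii) applies whenever $e_0<e_*$. For $z\le1/8$, the sum is at most $4.89+0.66+0.05+\dots<5.7$. The measured $\alpha$ then excludes a dual mass for every $e$, $\tm$ and $\tau$, with no further assumption. By the tree level relation $m_e=\Lambda\ln(1+m_0)$, this covers cutoffs up to about $150$~keV, forty times the inverse Bohr radius.

Eq.~\ref{eq:chi} is very crude at higher cutoffs. There the proved statements are the conditional ones, which need either $e_0<e_*$ with finite $\chi$, or $\chi<9.5$. The one loop estimate is $\chi\approx\ln(\Lambda/m_e)/6\pi^2$, which stays below one up to the Planck scale.

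\subsection{Astrophysical constraints}

\paragraph{Planetary and galactic fields}
The bounds of Ref.~\cite{HH} from the Earth, Jupiter and the Galaxy look for screening of the magnetic field. Eq.~\ref{eq:main} excludes vacuum screening at every distance, without any model of the source. The galactic loophole was a wave with $\vec k\cdot\vec B\neq0$. Part (i) excludes such a wave in the field that charges feel.

\paragraph{Thermal environments}
Eqs.~\ref{eq:GD} and~\ref{eq:peierls} were proved on any even torus, so they also hold at temperature $\Lambda/N_t$. The construction of $\hat F$ goes through unless some cluster has extent $N_t/4$ or more. On a lattice of $V$ sites, this has probability at most $\frac87Vq^{N_t/4}$.

As an example, take $e_0^2=4\pi/137$, $\Lambda=100$~keV and a temperature of $100$~eV. In a volume the size of the observable Universe, $V\sim10^{118}$, and the probability is below $10^{-1300}$.

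\section{Conclusion}\label{sec:end}

We have summed over the flux tubes and electron loops of QED with a dual photon mass term. At weak coupling the field felt by charges is exactly closed, and any mass gap must come from electric superconductivity. With ordinary electrons the photon is massless for every bare $\tm$. The limit $\tm\lesssim10^{-26}$~eV is thereby replaced by a vanishing physical mass.

The theorem has definite limits. It holds at a finite lattice cutoff, and we have not constructed a continuum limit. It uses a quadratic Maxwell term, a non-negative tension quadratic in $\Sigma$, and positive Euclidean weights. Chiral fermions, a $\theta$ term, fermionic monopoles and finite density are not covered. We have also bounded the interaction energy only from below, which rules out a mass but does not give the exact Coulomb coefficient. A model that is to revive the dual photon mass must leave this class of theories.

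\end{document}
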